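\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\tr}{tr}

\title{A quartic polynomial and the quotients $L_2(q)$ of the tetrahedral group $[3,5,3]^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Jones, Long and Mednykh which enumerates the normal subgroups of $[3,5,3]^+$ with quotient $L_2(q)$. We show that for $q=p^n$ these subgroups correspond to the irreducible factors of degree $n$ of $x^4-2x^3+x-1$ over $F_p$. The argument is the same for every prime $p$, and the seven cases of the theorem arise only at the end, when this polynomial is factorised.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be the Coxeter group $[3,5,3]$, acting on hyperbolic space ${\cal H}^3$, and let $\Omega$ be its normaliser in the isometry group. Write $\Delta$ and $\Omega^+$ for their orientation-preserving subgroups. By work of Gehring, Marshall and Martin~\cite{GM, MM}, no Kleinian group has smaller covolume than $\Omega^+$. The finite quotients of $\Omega^+$, and of its subgroup $\Delta$ of index $2$, therefore play a role for hyperbolic $3$-manifolds like that of the Hurwitz groups for Riemann surfaces.

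The Hurwitz groups of the form $L_2(q)=PSL_2(F_q)$ were found by Macbeath~\cite{Mac}. The corresponding question was answered for $\Delta$ by Paoluzzi~\cite{Pao}, and for $\Omega^+$ by Torstensson~\cite{Tor}; see also~\cite{CMT}. Jones, Long and Mednykh~\cite{JLM} went on to count the kernels, and their result has since been applied to chiral polytopes~\cite{MLO}. Our aim is to give a simpler proof of it.

\begin{thm}[Jones, Long and Mednykh]
Let $p$ be a prime. The following table lists all the powers $q$ of $p$ for which $\Delta$ has a normal subgroup $K$ with $\Delta/K\cong L_2(q)$, each $q$ being listed once for every such $K$. Here $D_\pm=3\pm2\sqrt5$.
\begin{center}\rm\small
\begin{tabular}{|c|l|l|}
\hline
Case & Conditions on $p$ & Values of $q$\\
\hline
(a) & $p=2$ & $2^4$\\
\hline
(b) & $p=5$ & $5^2$\\
\hline
(c) & $p=11$ & $11,\ 11^2$\\
\hline
(d) & $p\equiv\pm1$ mod $(5)$, \ $p\equiv1,3,4,5,9$ mod $(11)$, and & \\
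 & \qquad $D_\pm$ are both squares in $F_p$ & $p,\ p,\ p,\ p$\\
 & \qquad $D_\pm$ are both non-squares in $F_p$ & $p^2,\ p^2$\\
\hline
(e) & $p\equiv\pm1$ mod $(5)$, \ $p\equiv2,6,7,8,10$ mod $(11)$ & $p,\ p,\ p^2$\\
\hline
(f) & $p$ odd, $p\equiv\pm2$ mod $(5)$, \ $D_\pm$ both squares in $F_{p^2}$ & $p^2,\ p^2$\\
\hline
(g) & $p$ odd, $p\equiv\pm2$ mod $(5)$, \ $D_\pm$ both non-squares in $F_{p^2}$ & $p^4$\\
\hline
\end{tabular}
\end{center}
\end{thm}

We deduce this from a statement which has no cases. Put
\[f(x)=x^4-2x^3+x-1=(x^2-x)^2-(x^2-x)-1.\]

\begin{thm}
For every prime $p$ and every $n\geq1$, the normal subgroups $K$ of $\Delta$ with $\Delta/K\cong L_2(p^n)$ are in bijection with the distinct monic irreducible factors of degree $n$ of $f$ in $F_p[x]$.
\end{thm}

The proof in~\cite{JLM} starts from an icosahedral subgroup of $\Delta$. Its embeddings are classified, separately for $p=2$, for $p=5$ and for the remaining primes, and for odd $p$ they are written down using a point on an auxiliary conic. Each embedding is extended to $\Delta$, and the resulting kernels are compared case by case.

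We start instead from two elements of order $3$ which generate $\Delta$. Requiring their matrices to have trace $1$ removes all choices of sign, and leaves a single parameter $u$, the trace of their product. The relations then reduce to $f(u)=0$. No conic is needed, and nothing has to be known about the conjugacy classes or centralisers of icosahedral subgroups. Apart from quadratic reciprocity we quote only the list of subgroups and the automorphism group of $L_2(q)$, both of which are also used in~\cite{JLM}.

The use of traces as parameters goes back to Vogt and Fricke, and over finite fields to Macbeath~\cite{Mac}. Plesken and Fabia\'nska~\cite{PF} and Jambor~\cite{Jam} have developed it into an algorithm which describes the $L_2$-quotients of a finitely presented group by maximal ideals of a ring of traces. Theorem~1.2 is a description of this kind, though we do not use their results. In characteristic $0$, groups with two elliptic generators have been studied in depth by Gehring, Maclachlan, Martin and Reid~\cite{GMMR}, and the expression $v(v+3)$ in \S3.1 is a special case of a commutator polynomial which they use. The matrix $Z$ in \S3.1 is the classical Lie product $AC-CA$, associated with J\o rgensen. Finally, it is reported in~\cite{JLM} that D\v zambi\'c has identified the subgroups $K$ as congruence subgroups for the prime ideals of ${\bf Q}\bigl(\sqrt{3+2\sqrt5}\bigr)$. This field is generated by a root of $f$, so the form of Theorem~1.2 is anticipated by that interpretation. What we contribute is a direct proof.

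The parameter $u$ also shows how $K$ lies in $\Omega^+$ and in $\Gamma$. The next result, which is not needed for Theorem~1.1, recovers the normality criteria of~\cite[\S\S4--5]{JLM}.

\begin{thm}
Let $K$ correspond in Theorem~1.2 to the minimal polynomial of a root $u$ of $f$, and let $F_q=F_p(u)$.
\vskip2pt
\noindent{\rm(a)} $K$ is normal in $\Omega^+$. The quotient is $L_2(q)\times C_2$ if $1+u$ is a square in $F_q$, and is $PGL_2(q)$ otherwise.
\vskip2pt
\noindent{\rm(b)} $K$ is normal in $\Gamma$ if and only if $u$ and $1-u$ have the same minimal polynomial over $F_p$.
\end{thm}

The following consequence was conjectured in~\cite[\S4]{JLM}.

\begin{cor}
In Theorem~1.3, if $F_q$ is larger than the splitting field $F$ of $y^2-y-1$ over $F_p$, then $\Omega^+/K\cong L_2(q)\times C_2$.
\end{cor}

In \S2 we rewrite the presentation of $\Delta$. Theorems~1.1 and 1.2 are proved in \S3, and Theorem~1.3 and Corollary~1.4 in \S4.

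\section{Properties of $\Delta$}

If $a,b,c,d$ are the standard generating reflections of $\Gamma$, then the rotations $\alpha=ab$, $\beta=bc$ and $\gamma=cd$ give the usual presentation
\[\Delta=\langle\alpha,\beta,\gamma\mid\alpha^3=\beta^5=\gamma^3=(\alpha\beta)^2=(\beta\gamma)^2=(\alpha\beta\gamma)^2=1\rangle.\]
We replace the generator $\beta$ with $\zeta=\alpha\beta\gamma$. Given that $\zeta^2=1$, the inverses of $\beta\gamma$, $\alpha\beta$ and $\beta$ are $\zeta\alpha$, $\gamma\zeta$ and $\gamma\zeta\alpha$. Permuting the last two words cyclically, we obtain
\[\Delta=\langle\alpha,\gamma,\zeta\mid\alpha^3=\gamma^3=\zeta^2=(\zeta\alpha)^2=(\zeta\gamma)^2=(\zeta\alpha\gamma)^5=1\rangle.\eqno(2.1)\]
In particular, conjugation by $\zeta$ inverts both $\alpha$ and $\gamma$.

\begin{lemma}
{\rm(a)} $\Delta$ is generated by $\alpha$ and $\gamma$, and is perfect.
\vskip2pt
\noindent{\rm(b)} In each nontrivial quotient of $\Delta$, the images of $\alpha,\gamma,\zeta,\zeta\alpha,\zeta\gamma,\zeta\alpha\gamma$ have orders exactly $3,3,2,2,2,5$.
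\vskip2pt
\noindent{\rm(c)} $A_5$ is not a quotient of $\Delta$.
\end{lemma}

\noindent{\sl Proof.} We use the same letters for elements of $\Delta$ and for their images in a quotient.

(a) The subgroup $\langle\alpha,\gamma\rangle$ is normalised by $\zeta$, so it is normal. Modulo this subgroup we have $\zeta^2=\zeta^5=1$, so it is all of $\Delta$. In an abelian quotient, $\alpha$ and $\gamma$ equal their inverses and have cube $1$, so they are trivial.

(b) The quotient is perfect, hence not cyclic, so by (a) both $\alpha$ and $\gamma$ have order $3$. Then $\zeta\neq1$, since it inverts $\alpha$. As $\zeta$ and $\zeta\alpha$ have square $1$, neither equals $\alpha^{-1}$ or $\gamma^{-1}$. Hence $\zeta\alpha$, $\zeta\gamma$ and $\zeta\alpha\gamma$ are nontrivial.

(c) Two elements of order $3$ generating $A_5$ are $3$-cycles whose supports cover all five points, so we may take $\alpha=(1,2,3)$ and $\gamma=(3,4,5)$. Since $\zeta$ inverts both, it fixes the common point $3$ of their supports, and so $\zeta=(1,2)(4,5)$. Then
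\[\zeta\alpha\gamma=(1,2)\alpha\cdot(4,5)\gamma\]
is a product of two transpositions. It cannot have order $5$, contradicting (b). \hfill$\square$

\section{Proof of Theorems 1.1 and 1.2}

Fix any prime $p$, let $k$ be the algebraic closure of $F_p$, and let $\overline L=PGL_2(k)=PSL_2(k)$. We regard $L_2(q)$ and $PGL_2(q)$, for $q$ a power of $p$, as subgroups of $\overline L$. The two classical results we need are as follows.

\begin{enumerate}
\item[(I)] A finite non-solvable subgroup of $\overline L$ is isomorphic to $A_5$, or is conjugate to $L_2(q)$ or $PGL_2(q)$ for some power $q$ of $p$. (See~\cite[Ch.~XII]{Dic}, or~\cite[Theorems B and C]{Fab} for this form.)
\item[(II)] Every automorphism of $L_2(q)$ is the composite of a field automorphism, applied to matrix entries, and conjugation by an element of $PGL_2(q)$. (See~\cite[\S3.3]{Wil}.)
\end{enumerate}

If $M\in GL_2(k)$ has trace $T$ and determinant $N$, then $M^2=TM-NI$. Hence each power $M^m$ has the form $P_mM+Q_mI$ with $P_m,Q_m\in k$, where
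\[P_2=T,\qquad P_3=T^2-N,\qquad P_5=T^4-3T^2N+N^2.\eqno(3.1)\]
Thus $M^m$ is scalar if $P_m=0$, and the converse holds when $M$ is not scalar.

\subsection{Homomorphisms to $\overline L$}

Let $\theta:\Delta\to\overline L$ be a nontrivial homomorphism. By Lemma~2.1(b) and (3.1), the matrices of determinant $1$ representing $\theta(\alpha)$ and $\theta(\gamma)$ have trace $\pm1$. These two elements therefore have unique representatives $A,C\in SL_2(k)$ of trace $1$. We define
\[u(\theta)=\tr AC,\]
which is unchanged when $\theta$ is conjugated by an element of $\overline L$.

\begin{prop}
The map $\theta\mapsto u(\theta)$ induces a bijection from the conjugacy classes of nontrivial homomorphisms $\Delta\to\overline L$ to the set of roots of $f$ in $k$.
\end{prop}

\noindent{\sl Proof.} Fix $\omega\in k$ with $\omega+\omega^{-1}=1$, and put $\delta=\omega-\omega^{-1}$, so that $\delta^2=-3$. (We never divide by $\delta$, which is $0$ when $p=3$.)

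Given $\theta$, both $A$ and $C$ have eigenvalues $\omega,\omega^{-1}$. They have no common eigenvector, since otherwise $\theta(\Delta)$ would be solvable, against Lemma~2.1(a). We can therefore take a basis of $k^2$ consisting of an $\omega$-eigenvector of $A$ and an $\omega$-eigenvector of $C$, and in this basis neither matrix is diagonal. After rescaling one basis vector we have
\[A=\begin{pmatrix}\omega&1\\0&\omega^{-1}\end{pmatrix},\quad
C=\begin{pmatrix}\omega^{-1}&0\\v&\omega\end{pmatrix},\quad
AC=\begin{pmatrix}1+v&\omega\\\omega^{-1}v&1\end{pmatrix},\eqno(3.2)\]
where $v\neq0$ and $u:=u(\theta)=v+2$. Since $\alpha$ and $\gamma$ generate $\Delta$, it follows that $u$ determines $\theta$ up to conjugacy.

Next let $Z=(z_{ij})$ represent $\theta(\zeta)$. By Lemma~2.1(b) and (3.1), the matrices $Z$, $ZA$ and $ZC$ have trace $0$. These three conditions are equivalent to
\[z_{22}=-z_{11},\qquad z_{21}=-\delta z_{11},\qquad vz_{12}=\delta z_{11},\]
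so after multiplying $Z$ by a scalar we have
\[Z=\begin{pmatrix}v&\delta\\-\delta v&-v\end{pmatrix}.\eqno(3.3)\]
Put $w=v(v+3)=u^2-u-2$. Then
\[\det ZAC=\det Z=-v^2+\delta^2v=-w,\qquad \tr ZAC=v^2-\delta^2v=w.\]
For the matrix $ZAC$ we therefore have
\[P_5=w^2(w^2+3w+1)=w^2f(u).\eqno(3.4)\]
Now $w\neq0$ because $Z$ is invertible, and $P_5=0$ because $\theta(\zeta\alpha\gamma)$ has order $5$. Hence $f(u)=0$.

Conversely, let $u$ be a root of $f$, put $v=u-2$, and define $A$, $C$ and $Z$ by (3.2) and (3.3). Since $w^2+3w+1=f(u)=0$ we have $w\neq0$, so $Z$ is invertible. The matrices $A$ and $C$ have $P_3=0$, the matrices $Z$, $ZA$ and $ZC$ have $P_2=0$, and $ZAC$ has $P_5=0$ by (3.4). Thus the relations (2.1) hold in $\overline L$. The resulting homomorphism $\theta$ is nontrivial, as $A$ is not scalar, and $u(\theta)=u$. \hfill$\square$

\subsection{Images and kernels: proof of Theorem 1.2}

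The image of a nontrivial homomorphism $\Delta\to\overline L$ is finite, since the entries of $A$ and $C$ lie in a finite field. By Lemma~2.1 it is perfect and not isomorphic to $A_5$. By (I) it is therefore conjugate to some $L_2(q)$, since $PGL_2(q)$ is not perfect when it differs from $L_2(q)$.

We claim that every epimorphism $\theta:\Delta\to L_2(q)$ satisfies
\[F_q=F_p(u(\theta)).\eqno(3.5)\]
Here $A,C\in SL_2(q)$, so $u(\theta)\in F_q$, and $u(\sigma\circ\theta)=\sigma(u(\theta))$ for each automorphism $\sigma$ of $F_q$. If $\sigma$ fixes $u(\theta)$, then $\sigma\circ\theta$ is conjugate to $\theta$ by Proposition~3.1, so $\sigma$ preserves the trace of each element of $SL_2(q)$ up to sign. Every $x\in F_q$ is such a trace, so $\sigma(x)=\pm x$ for all $x$. If we had $\sigma(x)=-x\neq x$, then $\sigma(1+x)=1-x$ would differ from $\pm(1+x)$. Hence $\sigma=1$, and (3.5) follows by Galois theory.

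Now fix $q=p^n$, and assign to each epimorphism $\theta:\Delta\to L_2(q)$ the minimal polynomial $m_\theta$ of $u(\theta)$ over $F_p$. By Proposition~3.1 and (3.5), this is an irreducible factor of $f$ of degree $n$. Every monic irreducible factor of degree $n$ arises in this way: a root of it equals $u(\theta)$ for some $\theta$, which we may conjugate to have image $L_2(q')$, and then $q'=q$ by (3.5).

It remains to show that two epimorphisms $\theta,\theta':\Delta\to L_2(q)$ have the same kernel if and only if $m_\theta=m_{\theta'}$. If the kernels are equal, then $\theta$ and $\theta'$ differ by an automorphism of $L_2(q)$, so by (II) $\theta'$ is conjugate to $\sigma\circ\theta$ for some automorphism $\sigma$ of $F_q$. Conversely, this condition clearly makes the kernels equal. By Proposition~3.1 the condition says that $u(\theta')=\sigma(u(\theta))$ for some $\sigma$, that is, $m_\theta=m_{\theta'}$. \hfill$\square$

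\subsection{Factorising $f$: proof of Theorem 1.1}

By Theorem~1.2 we need only the degrees of the distinct irreducible factors of $f$ over $F_p$. Cases (a), (b) and (c) follow from the factorisations
\[f(x)=\begin{cases}
x^4+x+1&\text{if }p=2,\\
(x^2-x-3)^2&\text{if }p=5,\\
(x-6)^2(x^2-x-4)&\text{if }p=11.
\end{cases}\]
The quartic is irreducible, since it has no root in $F_2$ and is not $(x^2+x+1)^2$. The two quadratics are irreducible, since their discriminants $3\in F_5$ and $6\in F_{11}$ are non-squares.

For any other prime, put $\tau_\pm=(1\pm\sqrt5)/2$, so that
\[f(x)=(x^2-x-\tau_+)(x^2-x-\tau_-).\]
These quadratics have discriminants $1+4\tau_\pm=D_\pm$, and $D_+D_-=-11\neq0$. Since also $\tau_+\neq\tau_-$, the four roots of $f$ are distinct.

If $p\equiv\pm1$ mod~$(5)$, then $\tau_\pm\in F_p$, and each quadratic splits over $F_p$ precisely when its discriminant is a square. By quadratic reciprocity $\bigl(\frac{-11}{p}\bigr)=\bigl(\frac{p}{11}\bigr)$. So if $p\equiv1,3,4,5$ or $9$ mod~$(11)$ then both quadratics split or neither does, giving (d). Otherwise exactly one splits, giving (e).

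If $p\equiv\pm2$ mod~$(5)$, then for each root $u$ the field $F_p(u)$ contains $F_p(u^2-u)=F_p(\sqrt5)=F_{p^2}$. The elements $D_\pm$ are conjugate over $F_p$, so both or neither are squares in $F_{p^2}$. In the first case all four roots have degree $2$, and $f$ has two quadratic factors, giving (f). In the second case they have degree $4$, and $f$ is irreducible, giving (g). \hfill$\square$

\section{Normality in $\Omega^+$ and $\Gamma$: proofs of Theorem 1.3 and Corollary 1.4}

Let $K$ be the kernel of an epimorphism $\theta:\Delta\to L_2(q)$ with $u(\theta)=u$, and let $A,C\in SL_2(q)$ be the representatives of $\theta(\alpha),\theta(\gamma)$ of trace $1$. Then $A^{-1}=I-A$ and $C^{-1}=I-C$.

The group $\Omega^+$ is the split extension of $\Delta$ by an involution $r$ which reverses the Coxeter diagram, and hence interchanges $\alpha$ and $\gamma^{-1}$. The matrix $R=A-C$ has entries in $F_q$ and trace $0$. Computing in the basis of (3.2) gives $\det R=v-\delta^2=1+u$, which is non-zero since $f(-1)=1$. Moreover
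\[AR=A-I-AC=RC^{-1}.\]
Thus $R$ represents an involution in $PGL_2(q)$ interchanging $\theta(\alpha)$ and $\theta(\gamma)^{-1}$, so $r\mapsto R$ extends $\theta$ to a homomorphism $\Omega^+\to PGL_2(q)$. If $1+u$ is a non-square, then $R$ lies outside $L_2(q)$, so this homomorphism is onto and has kernel $K$. If $1+u$ is a square, then the image is $L_2(q)$, and pairing it with $\Omega^+\to\Omega^+/\Delta$ gives an epimorphism onto $L_2(q)\times C_2$ with kernel $K$. This proves Theorem~1.3(a).

The group $\Gamma$ is generated by $\Delta$ and the reflection $a$, which inverts $\alpha=ab$ and commutes with $\gamma=cd$. Hence $aKa$ is the kernel of an epimorphism with parameter $\tr A^{-1}C=\tr(C-AC)=1-u$. Part (b) now follows from \S3.2. \hfill$\square$

\medskip

For Corollary~1.4 we may assume that $q$ is odd, since otherwise every element of $F_q$ is a square. Put $\tau=u^2-u$, so that $\tau^2=\tau+1$ and $F=F_p(\tau)$. If $F_q\neq F$, then $F_q$ is a quadratic extension of $F$ in which $u$ has conjugate $1-u$. The norm of $1+u$ is then
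\[(1+u)(2-u)=2-\tau=(\tau-1)^2.\]
(An equivalent identity appears in~\cite[\S4]{JLM}.) Since this norm equals $(1+u)^{|F|+1}$, we have $(1+u)^{(q-1)/2}=(\tau-1)^{|F|-1}=1$. Hence $1+u$ is a square in $F_q$, and Theorem~1.3(a) applies. \hfill$\square$

\medskip

\noindent{\bf Example 4.1.} Over $F_3$ we have $f(x)=(x^2+1)(x^2+x-1)$, so $\Delta$ has two normal subgroups with quotient $L_2(9)$. The substitution $x\mapsto1-x$ interchanges the factors, so the two subgroups are conjugate in $\Gamma$. If $u^2=-1$ then $(1+u)^4=-1$, so $1+u$ is a non-square in $F_9$ and $\Omega^+/K\cong PGL_2(9)$. This agrees with~\cite[Example~4.1]{JLM}.

\end{document}
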